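\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\spc}{sp}
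\DeclareMathOperator{\One}{One}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{An equivariant index formula for\\ transversally hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact Lie group $G$ act on a closed filtered manifold, such as a contact or almost-CR manifold, with no assumption on the orbits. We attach to the action a closed set $\cC$ of representations of the osculating groups. An invariant operator in the Heisenberg calculus is uniformly Fredholm on the isotypic components if and only if its symbol is invertible on $\cC$. We prove that the index of such an operator is a generalized function on $G$, equal to the index of a transversally elliptic class determined by the symbol. On almost-CR manifolds this yields a cohomological formula for actions that need not be transverse to the almost-CR distribution.
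\end{abstract}

\section{Introduction}
Let $M$ be a closed manifold with sub-bundles $0=F^0\subset F^1\subset\dots\subset F^r=TM$ such that $[\Gamma(F^i),\Gamma(F^j)]\subset\Gamma(F^{i+j})$, and let $G$ be a compact Lie group acting on $M$ and preserving each $F^i$. Any invariant distribution $E$ gives such a filtration, with $F^1=E$ and $r=2$. The fibres of $\n=\bigoplus F^i/F^{i-1}$ are the Lie algebras of the nilpotent osculating groups $N_x$. An operator $P$ in the Heisenberg calculus of the filtration has a symbol $\sigma(P)$, which can be evaluated in the irreducible representation $\pi_\zeta$ attached to each non-zero $\zeta\in\n^*$.

Two different mechanisms can give a non-elliptic invariant operator an index. The first is transversal ellipticity \cite{At}. The index is then a generalized function on $G$, computed by Berline and Vergne \cite{BV} and by Paradan and Vergne \cite{PV2}. Fitzpatrick \cite{F} applied this to the horizontal Dolbeault operator of an almost-CR structure $E$, assuming that the orbits are everywhere transverse to $E$.

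The second is the Rockland condition, which asks that every $\pi_\zeta(\sigma(P))$ be invertible. Then $P$ is Fredholm, and its index is treated in \cite{vE,BvE,M1,GK}. A fixed point formula for the equivariant index on contact manifolds was recently proved by Gorokhovsky and van Erp \cite{GvE}.

\begin{example*}
On a contact manifold of dimension $2n+1$ with Reeb field $\mathcal R$, let $P=\Delta_E+i\gamma\mathcal R$, where $\Delta_E$ is a sub-Laplacian and $\gamma$ is an invariant function. The first mechanism requires the zero set $M_0$ of the contact moment map to be empty. The second requires $\gamma$ to avoid the values $\pm(n+2j)$, $j\geq0$, on all of $M$. We will see that it is enough for $\gamma$ to avoid these values on $M_0$.
\end{example*}

We prove one theorem that contains both mechanisms and allows them to mix. Let $\mu:T^*M\to\g^*$ be the moment map, so that $T^*_GM=\mu^{-1}(0)$. An invariant metric identifies $T^*M$ with $\n^*$. Let $\delta_t$ multiply the part of degree $i$ by $t^i$. The \emph{transverse cone} $\cC\subset\n^*$ is the smallest closed union of coadjoint orbits containing
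\begin{equation}\label{cone}
\cC_0=\bigl\{\lim\delta_{t_j}\xi_j\ :\ t_j\to0,\ \xi_j\in T^*M,\ \mu(\xi_j)\text{ bounded}\bigr\}.
\end{equation}
Let $P$ be an invariant operator of order zero between sections of equivariant bundles. (Other orders are reduced to this case by composing with an invariant invertible operator.) We call $P$ \emph{transversally Rockland} if $\pi_\zeta(\sigma(P))$ is invertible for all non-zero $\zeta\in\cC$. For an irreducible representation $V_\lambda$ of $G$, let $P_\lambda$ be the restriction of $P$ to the corresponding isotypic component of $L^2$.

\begin{thmA}
For every invariant operator $T$ of order zero,
\[
\sup_\lambda\|T_\lambda\|_{\rm ess}=\sup_{0\neq\zeta\in\cC}\|\pi_\zeta(\sigma(T))\|.
\]
Consequently, $P$ is transversally Rockland if and only if every $P_\lambda$ is Fredholm and the inverses of the $P_\lambda$ modulo compact operators are bounded independently of $\lambda$.
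\end{thmA}

For such $P$ we can form the formal series of characters
\[
\ind^G(P)=\sum_\lambda\frac{\ind P_\lambda}{\dim V_\lambda}\,\operatorname{Tr}_{V_\lambda}.
\]

\begin{thmB}
The symbol of a transversally Rockland operator determines a class $\tau(P)\in K_G(T^*_GM)$, and $\ind^G(P)$ equals Atiyah's index of $\tau(P)$. In particular, $\ind^G(P)$ is a generalized function on $G$, given by the Paradan--Vergne formula for $\tau(P)$.
\end{thmB}

The filtration may have any length, the osculating groups may vary from point to point, and the orbits may be singular and in any position relative to the filtration. In general $\tau(P)$ is defined by inverting an isomorphism of Connes--Thom type. In the almost-CR case we invert it explicitly. Write $q:E^0\to M$ for the annihilator of $E$, and put $Z=E^0\cap T^*_GM$.

\begin{thmC}
Let $E$ carry an invariant almost-CR structure. Suppose that $\sigma(P)$ is invertible in every non-trivial irreducible representation whose central character in $E^0$ belongs to $Z$. Then $\sigma(P)$ defines an explicit family of Fredholm operators over $Z$, with index $v_P\in K_G(Z)$, and for small $X\in\g$,
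\[
\ind^G(P)(e^X)=\int_M(2\pi i)^{-\rank E/2}\Td(E,X)\,\hat A^2(E^0,X)\,\mathcal J(P,X),
\]
where $\mathcal J(P,X)=(2\pi i)^{-\rank E^0}q_*\bigl(\Ch(v_P)\One(\theta)\bigr)(X)$. Formula \eqref{crformula} gives the germs at the other elements of $G$.
\end{thmC}

Here $\One(\theta)$ is Paradan's form with generalized coefficients attached to the canonical 1-form. The hypothesis of \cite{F} is that $Z$ is the zero section.

Boutet de Monvel and his collaborators \cite{BLTW} defined an asymptotic equivariant index for Toeplitz operators that are elliptic along $M_0$; such operators appear in Section \ref{contact}. Cren \cite{Cr} introduced a transversal Rockland condition for foliations contained in $F^1$, and constructed $K$-homology classes from it. The definition \eqref{cone} is modelled on the cone of Helffer and Nourrigat \cite{HN,AMY}, and our proof of Theorem A is a blow-up argument in the spirit of the method of limit operators. For Theorem B we use the double deformation of \cite{vE}, together with an equivariant version of Mohsen's localized Connes--Thom isomorphism \cite{M2}, which we prove below.

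\section{The transverse cone}
We fix an invariant metric throughout. The set \eqref{cone} does not depend on it, because a change of splitting of the filtration is a unipotent map whose conjugate by $\delta_t$ tends to the identity.

\begin{definition}
A closed subset $Y\subset\n^*$ is \emph{admissible} if it contains $\cC_0$ and is invariant under $G$, the coadjoint action, the dilations $\delta_t$ and scalar multiplication.
\end{definition}

Thus $\cC$ is the smallest admissible set.

\begin{lemma}\label{top}
Let $E=F^{r-1}$ and $Z=E^0\cap T^*_GM$. The set $Y_E=E^*\times_MZ$ of covectors whose component of degree $r$ lies in $Z$ is admissible.
\end{lemma}
\begin{proof}
If $\delta_{t_j}\xi_j\to\zeta$ with $\mu(\xi_j)$ bounded, then $t_j^r\xi_j$ tends to the top component of $\zeta$, and $\mu(t_j^r\xi_j)\to0$. The top component is constant on coadjoint orbits, since the top layer of $\n$ is central. The other invariances are clear.
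\end{proof}

We use three facts about a simply connected nilpotent Lie group $N$ \cite{Ki,Br,CGG}.
\begin{itemize}
\item[(K1)] The map $\zeta\mapsto\pi_\zeta$ is a homeomorphism from the space of coadjoint orbits onto the unitary dual.
\item[(K2)] If $Q=\exp\q$ is a connected subgroup, the support of $L^2(N/Q)$ is the closure of the set of orbits meeting $\q^\perp$.
\item[(K3)] The restriction of $\pi_\zeta$ to a connected normal subgroup has as its support the closure of the projection of the orbit of $\zeta$.
\end{itemize}
Statement (K1) also holds for continuous bundles of such groups over a base $X$. Indeed, the $C^*$-algebra of the bundle is locally a quotient of $C(X)\otimes C^*(N')$, with $N'$ free nilpotent. A closed union of orbits $Y$ therefore defines a quotient $A(Y)$ of the $C^*$-algebra of the bundle, with norm $\|a\|_Y=\sup_{\zeta\in Y}\|\pi_\zeta(a)\|$. We use the same notation for symbols, omitting $\zeta=0$.

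\section{Deformation groupoids and operators}
Let $\mathbb T$ be the tangent groupoid of the filtration \cite{vEY}, with parameter $t\in[0,1]$, and let $\GG$ be the adiabatic groupoid of $\mathbb T$, with parameter $s\in[0,1]$. Put $S=[0,1]^2$ and $S_0=\{(t,s):ts=0\}$. The Lie algebroid of $\GG$ is $TM\times S$, with anchor $s\delta_t$. Over $z=(t,s)\notin S_0$ we have the pair groupoid of $M$. Over $b=(x,z)\in M\times S_0$ we have a nilpotent group $N_b$. Its Lie algebra is $\n_x$ with bracket $s[\,,]$ if $t=0$, and is abelian if $s=0$.

Let $\bB=C^*(\GG)$, and let $\bA=C^*(\mathbb T)$ be its restriction to $s=1$. An element $a\in\bB$ gives a bounded norm-continuous family $(a_z)_{z\notin S_0}$ of compact operators on $L^2(M)$, which determines $a$. It also gives elements $a_b\in C^*(N_b)$ for $b\in M\times S_0$.

Choose an invariant connection on $TM$ that preserves the grading, and put
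\[
\phi_b(y)=\exp_x(s\delta_ty),\qquad b=(x,t,s),\quad y\in T_xM.
\]
These are the exponential charts on the source fibres of $\GG$. Suppose that $b_j\to b\in M\times S_0$, with $b_j\notin M\times S_0$. On any fixed ball, $\phi_{b_j}$ is an embedding for large $j$. In these charts the following objects converge smoothly on compact sets:
\begin{itemize}
\item the rescaled Riemannian measure, to a Haar measure of $N_b$;
\item sections of the algebroid, to right-invariant vector fields;
\item the kernel of $a\in C_c^\infty(\GG)$, to the kernel of left convolution by $a_b$.
\end{itemize}

Let $\Psi$ be the norm closure of the operators of order zero in the calculus of \cite{vEY}. Every equivariant bundle is the image of an invariant projection in a trivial bundle $M\times V$, with $V$ a finite-dimensional unitary representation. So our operators lie in $w^-(\Psi\otimes\End V)w^+$ for two such projections $w^\pm$. We omit $\End V$ from the notation. We write $p_\lambda$ for the isotypic projections of $L^2(M,V)$, and $p$ for the projection onto the invariant vectors.

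Let $J\subset\bA$ be the ideal annihilated by the trivial representations of the groups $N_x$. We need two known facts.
\begin{itemize}
\item[(P1)] \cite{Ew} Each $T\in\Psi$, viewed as a constant family for $t>0$, is a multiplier of $J$. Its value at $t=0$ is $\sigma(T)$. The kernel of $\sigma$ consists of the compact operators. The representations $\pi_\zeta$ identify the spectrum of $\sigma(\Psi)$ with the space of non-zero coadjoint orbits modulo dilations.
\item[(P2)] There is an invariant self-adjoint Rockland differential operator $L\geq2$ of some order $m>0$, and $L^{-1}$ has order $-m$. The family $\bL=(t^mL)$ is a regular self-adjoint multiplier of $\bA$, with $\psi(\bL)\in\bA$ for all $\psi\in C_0[0,\infty)$.
\end{itemize}
For (P2), one averages $2+\sum(U^k)^*U^k$ over $G$, where $U$ runs through generators of the modules $\Gamma(F^i)$ and $2ik=m$. This operator has a parametrix on $\mathbb T$ by \cite{vEY,DH}, so the usual argument for elliptic operators on groupoids applies \cite{Va}. Note that $\psi(\bL)\in J$ if $\psi(0)=0$.

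Fix a continuous function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Fix also $\psi_n\in C_c(0,\infty)$ with values in $[0,1]$, equal to $1$ on $[1/n,n]$. Let $1_k$ be the spectral projection of $L$ for $[2^k,2^{k+1})$. A bounded operator $B$ is a \emph{band operator} of width $d$ if $1_kB1_l=0$ for $|k-l|>d$.

\begin{lemma}\label{band}
Every $T\in\Psi$ is a norm limit of band operators. Moreover $[T,\chi(\bL)]\in J$, and $T\chi(\bL)$ is a multiplier of $\bA$ that maps $\bA$ into $J$.
\end{lemma}
\begin{proof}
If $T$ has order zero, then $LTL^{-1}$ and $L^{-1}TL$ are bounded. Hence $\|1_kT1_l\|\leq C2^{-|k-l|}$, which proves the first claim. For a band operator $B$, the commutator $[B,\chi(t^mL)]$ is unchanged when multiplied on both sides by $\psi_n(t^mL)$, for $n$ large independently of $t$. So $[T,\chi(\bL)]$ is the uniform limit of the elements $\psi_n(\bL)[T,\chi(\bL)]\psi_n(\bL)$, which lie in $J$ by (P1). The last claim follows, since $\chi(\bL)$ multiplies $\bA$ into $J$ on both sides.
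\end{proof}

\section{The Fredholm criterion}
\subsection{Limits of orbits}
Let $b_j=(x_j,t_j,s_j)\to b\in M\times S_0$, with $t_js_j>0$. Define
\[
\ell_j:\g\to T_{x_j}M,\qquad\ell_j(X)=(s_j\delta_{t_j})^{-1}X_M(x_j).
\]
We identify nearby tangent spaces by an orthonormal frame adapted to the grading. After passing to a subsequence, the graphs of the $\ell_j$ converge to a subspace $\Lambda\subset\g\oplus\operatorname{Lie}(N_b)$. Put $\q=\{y:(0,y)\in\Lambda\}$.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item Let $X_j\in\g$ and $\ell_j(X_j)$ be bounded. On any fixed ball of the chart $\phi_{b_j}$, the field $(X_j)_M$ differs from the left-invariant field generated by $\ell_j(X_j)$ by $O(|X_j|)+o(1)$.
\item The space $\q$ is a subalgebra, and $\q^\perp$ is the set of limits of sequences $\zeta_j$ with $\ell_j^*\zeta_j$ bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_\alpha$ be the image of the adapted frame under $s\delta_t$. Then $[e_\beta,e_\gamma]=\sum c^\alpha_{\beta\gamma}e_\alpha$, with coefficients smooth on $M\times S$. Since $G$ preserves the grading, the coefficients of $[e_\beta,X_M]$ in this frame are $O(|X|)$, uniformly in $t$ and $s$. Writing $X_M=\sum f^\alpha e_\alpha$, we obtain
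\begin{equation}\label{ode}
e_\beta f^\alpha+\sum_\gamma c^\alpha_{\beta\gamma}f^\gamma=O(|X|).
\end{equation}
Along the rays of the chart this is a linear ordinary differential equation with initial value $\ell_j(X)$. Left-invariant fields on $N_b$ commute with right-invariant ones, so they solve the limiting homogeneous equation. Gronwall's inequality gives (1).

Suppose that $X_j,X_j'\to0$, $\ell_j(X_j)\to y$ and $\ell_j(X'_j)\to y'$. Computing the bracket at $x_j$ by \eqref{ode} shows that $\ell_j([X_j,X'_j])\to\pm[y,y']$, with a fixed sign. So $\q$ is a subalgebra. Finally, the annihilators $\{(-\ell_j^*\zeta,\zeta)\}$ of the graphs converge to $\Lambda^\perp$, whose projection to the second factor is $\q^\perp$.
\end{proof}

For an admissible $Y$ and $z=(t,s)\in S_0$, put $Y_z=Y$ if $t=0$, and $Y_z=\delta_t(T^*_GM)$ if $t>0$. The union $\mathbf Y$ of the sets $Y_z\times\{z\}$ is closed, because $\cC_0\subset Y$. If $\ell_j^*\zeta_j$ is bounded, then $\xi_j=\delta_{t_j}^{-1}\zeta_j$ satisfies $\mu(\xi_j)=O(s_j)$. Hence, for $b=(x,z)$,
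\begin{equation}\label{qperp}
\q^\perp\subset Y_z.
\end{equation}
Conversely, each point of $\cC_0$ lies in $\q^\perp$ for some sequence with $s_j=1$ and $t_j\to0$.

\subsection{Two estimates}
\begin{proposition}\label{upper}
Let $a\in\bB$, and let $z_j\to z\in S_0$ with $z_j\notin S_0$. Then
\[
\limsup\|a_{z_j}p\|\leq\|a_z\|_{Y_z}.
\]
\end{proposition}
\begin{proof}
We may assume that $a$ is smooth and compactly supported. Suppose that $u_j$ are invariant unit vectors with $\|a_{z_j}u_j\|\geq c'>c$. We show that $c\leq\|a_z\|_{Y_z}$.

Fix $\epsilon>0$. On $N_{(x,z)}$, let $\rho_x$ be the multiple of $e^{-\epsilon d}$ with integral one, where $d$ is the distance to the identity in the left-invariant metric. The groups have uniformly polynomial growth, so $\rho$ is a continuous function on $TM$. Let $\rho^R$ be continuous compactly supported truncations that increase to $\rho$ and agree with it on the ball of radius $R$. For $h\geq0$ on $M$ and fixed $R$, Fubini's theorem gives
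\[
\int_Mdx\int\rho^R_x\cdot(h\circ\phi_{(x,z_j)})=\int_Mh(x')\Bigl(\int\rho^R_{x'}+o(1)\Bigr)dx'.
\]
The error is uniform, since the bracket is the integral of a continuous compactly supported function on $\GG$ along a range fibre.

Apply this to $h=|u_j|^2$ and to $h=|a_{z_j}u_j|^2$. If $R_0$ is large and $R_j\to\infty$ slowly enough, we find points $b_j=(x_j,z_j)$ such that $v_j=u_j\circ\phi_{b_j}$ and $v'_j=(a_{z_j}u_j)\circ\phi_{b_j}$ satisfy
\[
\int\rho^{R_0}|v'_j|^2>c^2\int\rho^{R_j}|v_j|^2.
\]
For large $j$ the integral on the right is non-zero, since otherwise the one on the left would vanish too. We rescale $u_j$ to make it equal to one. Pass to a subsequence along which $b_j\to b$, the graphs of the $\ell_j$ converge, and $v_j\to v$ weakly in $L^2_{\rm loc}(N_b,V)$. The kernels converge smoothly, so $v'_j\to a_b*v$ in $L^2_{\rm loc}$. Therefore
\[
\int\rho|v|^2\leq1,\qquad\int\rho|a_b*v|^2\geq c^2.
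\]

For $y\in\q$, choose $X_j\to0$ with $\ell_j(X_j)\to y$. Invariance of $u_j$ gives $|(X_j)_Mv_j|\leq C|X_j||v_j|$ pointwise. The fields $(X_j)_M$ are divergence free, so Lemma \ref{orbit} lets us pass to the limit against test functions. Thus $v$ is killed by the left-invariant field generated by $y$. It is therefore a function on $N_b/Q$, where $Q=\exp\q$.

Let $\bar\rho$ be the integral of $\rho$ along the cosets of $Q$. Left translation by an element of the support of $a_b$ changes $\bar\rho$ by a factor $e^{O(\epsilon)}$. Hence, in $L^2(N_b/Q)$,
\[
c\leq\|\bar\rho^{1/2}(a_b*v)\|\leq\|a_b*(\bar\rho^{1/2}v)\|+O(\epsilon),\qquad\|\bar\rho^{1/2}v\|\leq1,
\]
with a constant depending only on $a$. By (K2) and \eqref{qperp}, $c\leq\|a_z\|_{Y_z}+O(\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{lower}
If $a\in\bA$ is invariant, then $\|a_0\|_{\cC}\leq\sup_\lambda\limsup_{t\to0}\|a_tp_\lambda\|$.
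\end{proposition}
\begin{proof}
Call the right side $c$. We may assume that $a$ is smooth and compactly supported. Take $b_j=(x_j,t_j,1)\to b=(x,0,1)$ with limits $\Lambda$ and $\q$ as above. By (K1) and (K2), it is enough to show that $a_b$ has norm at most $c$ on $L^2(N_x/Q)$.

\emph{Step 1: returning trajectories.} We claim that there is $\eta_0>0$ with the following property. For each $R$ there is $R'$ such that, for large $j$, if $|X|\leq\eta_0$ and $e^Xx_j$ lies in the ball of radius $R$ of the chart $\phi_{b_j}$, then $|\ell_j(X)|\leq R'$.

Fix a small $\epsilon_0$, and suppose that $y=\delta_{t'}^{-1}X_M(x_j)$ has norm $\epsilon_0$ for some $t'\leq1$. Along the trajectory $e^{uX}x_j$, the vector $\delta_{t'}^{-1}X_M$ equals $e^{uX}y$. In the chart $\phi_{(x_j,t',1)}$ the velocity is therefore $y+O(\eta_0+\epsilon_0)|y|$, and the endpoint has norm between $\epsilon_0/2$ and $2\epsilon_0$. On the other hand, if $t'\geq t_j$, then that endpoint has norm at most $Rt_j/t'$. Hence $t'\leq\kappa t_j$, for a constant $\kappa=\kappa(R)\geq1$. The function $t'\mapsto|\delta_{t'}^{-1}X_M(x_j)|$ is continuous, and is less than $\epsilon_0$ at $t'=1$ if $\eta_0$ is small. So it is at most $\epsilon_0$ at $t'=\kappa t_j$, and $|\ell_j(X)|\leq\kappa^r\epsilon_0$.

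\emph{Step 2: volume.} Let $D_j$ be the Jacobian of $X\mapsto(X,\ell_jX)$. Let $G_j$ be the set of $g\in G$ for which a fixed ball of the chart meets its translate by $g$. If $g,g'\in G_j$, then $g^{-1}g'x_j$ lies in a fixed larger ball, since products of compact subsets of $\mathbb T$ are compact. Cover $G$ by finitely many sets of diameter less than $\eta_0$. Step 1 then gives $\operatorname{vol}(G_j)=O(1/D_j)$.

\emph{Step 3: averaging.} Let $f\in C_c^\infty(N_x,V)$, and let $f_j$ be its transplant to $M$ by $\phi_{b_j}$. In the chart, $f'_j=a_{t_j}f_j$ converges uniformly to $f'=a_b*f$, with support in a fixed ball. We take inner products with the rescaled measure.

Let $h\geq0$ be a non-zero smooth positive definite class function on $G$, supported in $\exp\{|X|\leq\eta\}$ with $\eta\leq\eta_0$. Its Fourier series converges uniformly, and each partial sum acts as a non-negative combination of finitely many $p_\lambda$. Step 2 controls the tail of the series, so
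\begin{equation}\label{pos}
D_j\int_Gh(g)\langle gf'_j,f'_j\rangle\,dg\leq c^2D_j\int_Gh(g)\langle gf_j,f_j\rangle\,dg+o(1).
\end{equation}

Put $k_f(y)=\int_{N_x}\langle f(n\exp(-y)),f(n)\rangle\,dn$, and let $|X|\leq\eta$. For $R'$ large, both $\langle e^Xf_j,f_j\rangle$ and $k_f(\ell_jX)$ vanish when $|\ell_jX|>R'$, by Step 1. Otherwise they differ by $O(\eta)+o(1)$, by Lemma \ref{orbit}. The same holds for $f'_j$ and $k_{f'}$.

The measure $D_j\,dX$ is Lebesgue measure on the graph of $\ell_j$, and it converges to Lebesgue measure on $\Lambda$. Write $\Lambda=\q\oplus\Lambda'$ orthogonally, so that $\Lambda'$ projects injectively to $\g$. In \eqref{pos}, let $j\to\infty$, divide by the positive number $\int_{\Lambda'}h(e^X)$, and let $\eta\to0$. We obtain
\[
\int_\q k_{f'}\leq c^2\int_\q k_f.
\]
If $f^Q$ denotes the integral of $f$ along the cosets of $Q$, this reads $\|a_b*f^Q\|\leq c\|f^Q\|$. The functions $f^Q$ are dense in $L^2(N_x/Q,V)$.
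\end{proof}

\begin{proof}[Proof of Theorem A]
Let $B$ be a band operator of width $d$. For an interval $I\subset\Z$, put $1_I=\sum_{k\in I}1_k$. Summing $\|1_IBu\|^2$ over all $I$ of length $l$ gives
\[
\|B\|^2\leq(1+2d/l)\sup_{|I|=l+2d}\|B1_I\|^2.
\]
Approximate $T$ by $B$, and apply this inequality to $Bp\,1_{[R,\infty)}(L)$. For a suitable $n$ depending on $l$ and $d$, each window $I$ that contributes satisfies $\psi_n(t^mL)1_I=1_I$ for some $t$ with $t^m=O(1/R)$. Proposition \ref{upper}, applied to $T\psi_n(\bL)\in\bA$, therefore yields
\begin{equation}\label{high}
\lim_{R\to\infty}\|Tp\,1_{[R,\infty)}(L)\|\leq\|\sigma(T)\|_\cC.
\end{equation}
The left side is the essential norm of $Tp$. Replacing $V$ by $V\otimes V_\lambda^*$, we get $\|T_\lambda\|_{\rm ess}\leq\|\sigma(T)\|_\cC$.

Conversely, $\psi_n(t^mL)\to0$ strongly as $t\to0$, so
\[
\limsup_{t\to0}\|T\psi_n(t^mL)p_\lambda\|\leq\|T_\lambda\|_{\rm ess}.
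\]
Proposition \ref{lower} gives $\|\sigma(T)\psi_n(\bL_0)\|_\cC\leq\sup_\lambda\|T_\lambda\|_{\rm ess}$. For $\zeta\neq0$ the operator $\pi_\zeta(\bL_0)$ is injective, so $\psi_n(\pi_\zeta(\bL_0))\to1$ strongly. This proves the identity.

By (P1), a symbol is invertible in every $\pi_\zeta$ with $0\neq\zeta\in\cC$ exactly when it is invertible in the quotient of $\sigma(\Psi)$ defined by $\cC$. The identity embeds the image of the invariant operators in that quotient isometrically into the product of the Calkin algebras of the isotypic components. Spectral permanence, applied to $P^*P$ and $PP^*$, gives the second assertion.
\end{proof}

\section{Index formulas}
\subsection{An equivariant Connes--Thom isomorphism}
Let $Y$ be admissible. Let $\bB(\mathbf Y)$ be the quotient of $\bB$ defined by $\mathbf Y$, and let $B(Y)$ be its restriction to the edge $t=0$. Evaluation at $s=0$ and at $s=1$ gives surjections
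\[
C_0(Y)\longleftarrow B(Y)\longrightarrow A(Y).
\]
Since $Y$ is invariant under scalars, the first has the contractible kernel $C_0((0,1],A(Y))$. We obtain a homomorphism $\CT:K_G(Y)\to K^G_0(A(Y))$.

\begin{theorem}\label{ct}
The map $\CT$ is an isomorphism.
\end{theorem}

Without the group, this is due to Nistor \cite{Ni} for $Y=\n^*$ and to Mohsen \cite{M2} for invariant subsets. We call an algebra with an action of a compact group $K$ \emph{acyclic} if its $K$-equivariant $K$-theory vanishes.

\begin{lemma}\label{acyclic}
Let $K$ be a compact Lie group and $B$ a separable $K$-$C^*$-algebra.
\begin{enumerate}
\item Let $B$ be an equivariant $C_0(X)$-algebra, where $X$ is a closed $K$-manifold or a finite-dimensional representation. If each fibre $B_x$ is acyclic for the stabilizer $K_x$, then $B$ is acyclic.
\item Let $U$ be a finite-dimensional real representation of $K$, and suppose that the action on $B$ extends to a twisted action of $U\rtimes K$. If $B$ is acyclic for all closed subgroups of $K$, then the twisted crossed product $B\rtimes U$ is acyclic.
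\end{enumerate}
\end{lemma}
\begin{proof}
(1) Inject $X/K$ continuously into a cube. Then $B\rtimes K$ is an algebra over the cube, whose fibres are zero or Morita equivalent to some $B_x\rtimes K_x$. Treating one coordinate at a time, we may assume that the cube is an interval. By the Mayer--Vietoris sequence, a non-zero $K$-theory class restricts non-trivially to one of its halves. Repeated bisection and continuity of $K$-theory would then give a non-zero class in a fibre.

(2) After stabilization the twisted action becomes an ordinary action \cite{PR}. Every compact subgroup of $U\rtimes K$ is conjugate into $K$. By \cite[Proposition 1.6]{ELPW}, an algebra that is acyclic for all compact subgroups has vanishing topological $K$-theory. The group $U\rtimes K$ is amenable, so its assembly map is an isomorphism for all coefficients \cite{HK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ct}]
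We must show that the kernel $B^\circ(Y)$ of evaluation at $s=1$ is acyclic. By Lemma \ref{acyclic}(1), it suffices to treat a single nilpotent group $N$ with a compact group $K$ acting by automorphisms. We prove the claim by induction on $\dim N$, for all closed $Y\subset\n^*$ invariant under $N$ and $K$. It is clear when $N$ is trivial.

Let $\z$ be the centre of $\n$. Then $B^\circ(Y)$ is a $C_0(\z^*)$-algebra. By the lemma again, we may assume that all elements of $Y$ restrict to one $K$-fixed element $\xi\in\z^*$. If $\ker\xi\neq0$, we divide by $\exp(\ker\xi)$ and use induction. So let $\z$ be a line and $\xi\neq0$. If $\n=\z$, then $B^\circ(Y)$ is $0$ or $C_0[0,1)$.

Otherwise, let $\z_2\supsetneq\z$ be the second centre and let $\n_0$ be its centralizer. This is a proper $K$-invariant ideal containing $[\n,\n]$. For $y\in\z_2$, the element $\exp y$ acts on $Y$ by the translation $\zeta\mapsto\zeta-\xi([y,\cdot])$. These translations fill out $\n_0^\perp$. Hence $Y$ is the inverse image of a closed set $Y_0\subset\n_0^*$, invariant under $N$ and $K$.

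Put $U=\n/\n_0$. A $K$-equivariant linear section $U\to\n$ expresses the $C^*$-algebra of the family of groups $(\n,s[\,,])$ as a twisted crossed product, by $U$, of the algebra of the family $(\n_0,s[\,,])$. By (K3), this gives $B^\circ(Y)=B^\circ(Y_0)\rtimes U$. The induction hypothesis and Lemma \ref{acyclic}(2) finish the proof.
\end{proof}

\subsection{The general formula}
The kernel of evaluation $\bB(\mathbf Y)\to C_0(Y)$ at the corner $(0,0)$ is
\[
C_0((0,1],A(Y))\oplus C_0((0,1]\times T^*_GM),
\]
which is contractible. So each class in $K_G(Y)$ extends uniquely to $\bB(\mathbf Y)$. Evaluating the extension at $(0,1)$ gives $\CT$. Evaluating it at $(1,0)$ gives a specialization map
\[
\spc:K_G(Y)\to K_G(T^*_GM).
\]
This map is purely topological: one extends a class from $Y$ to the family of spaces $\delta_t(T^*_GM)$ and restricts to $t=1$.

Let $P$ be invariant, with symbol invertible on $Y\setminus0$. By (P1) and the functional calculus there is an invariant $P'\in w^+\Psi w^-$ such that the symbols of $w^+-P'P$ and $w^--PP'$ vanish on $Y$. Consider the multipliers
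\[
\Phi=P\chi(\bL)w^+,\qquad\Phi'=P'\chi(\bL)w^-
\]
of $\bA$. Put $S_+=w^+-\Phi'\Phi$ and $S_-=w^--\Phi\Phi'$. By Lemma \ref{band},
\begin{equation}\label{param}
S_+\equiv(w^+-P'P)\chi(\bL)^2,\qquad S_-\equiv(w^--PP')\chi(\bL)^2\pmod{\bA}.
\end{equation}
So the value of $\Phi$ at $t=0$ is a Fredholm operator over $A(Y)$. We denote its index by $[\sigma(P)]\in K_0^G(A(Y))$. It does not depend on $L$ or $\chi$, since another choice changes $\chi(\bL)$ by an element of $J$.

\begin{definition}
We set $\tau(P)=\spc\circ\CT^{-1}[\sigma(P)]\in K_G(T^*_GM)$.
\end{definition}

These maps commute with restriction from $Y$ to $\cC$, so $\tau(P)$ does not depend on $Y$.

Next we define a multiplicity map. An invariant $a\in\bB$ restricts to a family $a_zp$ of compact operators on the invariant vectors. By Proposition \ref{upper}, this family vanishes at $S_0$ whenever $a$ vanishes on $\mathbf Y$. For each $V$ we thus get a homomorphism
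\[
(\bB(\mathbf Y)\otimes\End V)^G\to C_b((0,1]^2,\mathcal K)/C_0((0,1]^2,\mathcal K).
\]
The ideal on the right is contractible. So $K_0$ of the quotient is $K_0$ of $C_b$, which maps to $\Z$ by evaluation at $(1,1)$. Taking the limit over $V$ gives
\[
\mult:K_0^G(\bB(\mathbf Y))\to\Z.
\]
The same construction on the edges $s=1$ and $t=1$ gives maps
\[
\mult_F:K_0^G(A(Y))\to\Z,\qquad\mult_{\rm cl}:K_G(T^*_GM)\to\Z.
\]
Both edges contain $(1,1)$, so $\mult$ factors through each of these maps. That is,
\begin{equation}\label{square}
\mult_F\circ\CT=\mult_{\rm cl}\circ\spc.
\end{equation}

\begin{proposition}\label{analytic}
The integer $\mult_F[\sigma(P)]$ is the index of $P$ on invariant sections.
\end{proposition}
\begin{proof}
Call an invariant multiplier $\nu$ of $\bA$ \emph{negligible} if it acts by zero on $A(Y)$ and $(\nu_tp)\in C_0((0,1],\mathcal K)$. Since $p$ commutes with invariant operators, these form an ideal in the invariant multipliers. By \eqref{high}, the right sides of \eqref{param} are negligible. Consider the standard index idempotent
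\[
\mathbf e=\begin{pmatrix}S_+^2&S_+(1+S_+)\Phi'\\ S_-\Phi&1-S_-^2\end{pmatrix},\qquad\mathbf e'=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Then $\mathbf e=\mathbf e'+a+\nu$, where $a$ is an invariant matrix over $\bA$ and $\nu$ is negligible. The class $[\sigma(P)]$ is $[\mathbf e'+a_0|_Y]-[\mathbf e']$. Its image in $C_b/C_0$ is lifted by the family of idempotents $\mathbf e_tp$. At $t=1$ we have $\chi(L)=1$, so $\Phi=P$ and $\Phi'=P'$. Hence $[\mathbf e_1p]-[\mathbf e'p]\in K_0(\mathcal K)$ is the index of $P$ on invariant sections.
\end{proof}

\begin{proof}[Proof of Theorem B]
The edge $t=1$ of $\GG$ is the tangent groupoid of the trivial filtration, whose transverse cone is $T^*_GM$. For that filtration, Proposition \ref{analytic} says that $\mult_{\rm cl}$ is the multiplicity of the trivial representation in Atiyah's index. Here we use that every class in $K_G(T^*_GM)$ is the symbol of a transversally elliptic operator of order zero \cite{At}.

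By \eqref{square} and Proposition \ref{analytic}, the trivial representation has the same multiplicity in $\ind^G(P)$ and in $\ind^G(\tau(P))$. The maps $\CT$ and $\spc$ are $R(G)$-linear. Tensoring $P$ with $V_\lambda^*$ gives the equality of all multiplicities.
\end{proof}

To write out the formula, let $M(g)$ be the fixed set of $g\in G$ and let $\mathcal N$ be its normal bundle. We use the normalizations of \cite{PV2,F} for characteristic forms. In particular, $D_g$ is the determinant $\det(1-ge^R)$ of the equivariant curvature $R$, and $\Ch$ is the Chern character with support. For small $X$ fixed by $g$, the theorem of \cite{PV2} now gives
\begin{equation}\label{pv}
\ind^G(P)(ge^X)=\int_{T^*M(g)}(2\pi i)^{-\dim M(g)}\frac{\hat A^2(M(g),X)}{D_g(\mathcal N,X)}\Ch(\tau(P),g)(X)\One(\theta)(X).
\end{equation}

\subsection{Almost-CR structures}
Let $r=2$, and let $E=F^1$ have an invariant complex structure, orthogonal for our metric. Take $Y=Y_E=E^*\times_MZ$, as in Lemma \ref{top}. Let $\mathcal W=\bigwedge E^{0,1}$, let $\sigma_E$ be Clifford multiplication by $E^*$ on $\mathcal W$, and let $D_E$ be the horizontal Dirac operator with this symbol. The Thom isomorphism $K_G(Z)\to K_G(Y)$ is the product $v\mapsto\sigma_E\odot v$.

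The algebra $B(Y)$ is fibred over $Z\times[0,1]$. Its fibre at $(x,\xi,s)$ is the group algebra of the vector space $E_x$, twisted by $s$ times the Levi form $\xi([\cdot,\cdot])$. This fibre acts on $L^2(E_x)\otimes\mathcal W_x^*$ by twisted convolution. On the same space consider the operator
\[
\beta(y)=c(y)(1+|y|^2)^{-1/2},\qquad y\in E_x,
\]
where $c$ is self-adjoint Clifford multiplication. For a smooth compactly supported $a$, the kernels of $a(1-\beta^2)$ and $[a,\beta]$ are supported within a bounded distance of the diagonal and tend to zero at infinity. These operators are thus compact, depend continuously on the parameters, and vanish as $\xi\to\infty$. So we have a Kasparov cycle from $B(Y)$ to $C_0(Z\times[0,1])$, with restrictions
\[
\beta_0\in KK^G(C_0(Y),C_0(Z)),\qquad\beta_1\in KK^G(A(Y),C_0(Z)).
\]
For $P$ with symbol invertible on $Y\setminus0$, we define
\[
v_P=[\sigma(P)]\otimes_{A(Y)}\beta_1\in K_G(Z).
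\]
It is the index of the family over $Z$ obtained by coupling the model operator of $P$ on $L^2(E_x)$ to $\beta$.

\begin{proposition}\label{thom}
The class $v_P$ is the unique class with $[\sigma(P)]=\sigma(D_E)\odot v_P$, and $\tau(P)$ is the restriction of $\sigma_E\odot v_P$ to $T^*_GM$.
\end{proposition}
\begin{proof}
After Fourier transform, $\beta_0$ is the Dirac element along the fibres of $E^*$, which inverts the Thom isomorphism. By homotopy invariance, $\CT(\sigma_E\odot v)\otimes\beta_1=v$ for all $v$. Theorem \ref{ct} then gives $\CT^{-1}[\sigma(P)]=\sigma_E\odot v_P$.

The model of $D_E$ is defined for all $s$. Its square is the horizontal Laplacian plus a matrix linear in $s\xi$, so its resolvent lies in $B(Y)$ over compact subsets of $Z$. Its product with $v$ is therefore a class over $B(Y)$, and $\CT(\sigma_E\odot v)=\sigma(D_E)\odot v$. This proves the first statement.

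Represent $v_P$ by a bundle map on $E^0$ that is homogeneous near infinity and invertible on $Z$ outside a compact set. Then $\sigma_E\odot v_P$ is defined on all of $T^*M$ and supported in $E^0$. Since $E^0\cap\delta_t(T^*_GM)=Z$ for every $t>0$, it defines a class on the whole family of spaces used to construct $\spc$. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem C]
Insert $\tau(P)=\sigma_E\odot v_P$ in \eqref{pv}. The Chern character with support is multiplicative \cite{PV1}, so the integrand contains the product $\Ch(\sigma_E,g)\Ch(v_P,g)$. On the support of $\sigma_E$, the form $\theta$ agrees with the pullback of its restriction to $E^0$. By \cite[Section 5.1]{F}, we may therefore replace $\One(\theta)$ by the corresponding form pulled back from $E^0(g)$.

Now only $\Ch(\sigma_E,g)$ depends on the variable in $E^*(g)$. Its fibre integral is computed in \cite[Section 5.2]{F}, and that computation makes no use of transversality. Split $\mathcal N=\mathcal N_E\oplus\mathcal N_0$ into its parts tangent and orthogonal to $E$. We obtain
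\begin{equation}\label{crformula}
\ind^G(P)(ge^X)=\int_{M(g)}(2\pi i)^{-\rank E(g)/2}\frac{\Td(E(g),X)}{D^\C_g(\mathcal N_E,X)}\frac{\hat A^2(E^0(g),X)}{D_g(\mathcal N_0,X)}\,\mathcal J_g(P,X),
\end{equation}
where $D_g^\C$ is the complex determinant and
\[
\mathcal J_g(P,X)=(2\pi i)^{-\rank E^0(g)}q_*\bigl(\Ch(v_P,g)\One(\theta)\bigr)(X).
\]
The form under $q_*$ can be taken with compact support, since the support of $v_P$ meets $Z$ in a compact set. If $E^0(g)$ is not oriented, $\mathcal J_g$ takes values in its orientation line, which is also that of $M(g)$.
\end{proof}

\section{Examples}
\subsection{The extreme cases}
If $r=1$, then $\cC=T^*_GM$, and transversally Rockland means transversally elliptic. If $G$ is finite, then $\cC=\n^*$, and we recover the Rockland condition. For any $G$, an invariant Rockland operator is transversally Rockland, so \eqref{pv} computes its equivariant index on every closed filtered manifold.

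If the action is transverse to an almost-CR distribution $E$, then $Z=M$ and $A(Y_E)=C_0(E^*)$. For $D_E$ twisted by a bundle $\mathcal V$, we get $v_P=[\mathcal V]$. Then $\mathcal J(P,X)=\Ch(\mathcal V)(X)\mathcal J(E,X)$, where $\mathcal J(E,X)$ is Fitzpatrick's form, and \eqref{crformula} becomes the formula of \cite{F}.

\subsection{Contact manifolds}\label{contact}
Let $E$ be a contact distribution of rank $2n$ with an invariant contact form and a compatible invariant complex structure. Then $E^0=M\times\R$ and
\[
Z=(M\times0)\cup(M_0\times\R).
\]
Up to dilation, $N_x$ has two infinite-dimensional irreducible representations $\pi_\pm$, both on Fock spaces. By Lemma \ref{top} and the inclusion $Z\subset\cC_0$, they belong to $\cC$ exactly when $x\in M_0$. We choose signs so that the kernel of $\pi_+(\sigma(D_E))$ is the vacuum in degree $0$. The kernel of $\pi_-(\sigma(D_E))$ is then the vacuum in degree $n$.

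Suppose that $\sigma(P)$ is the identity in all one-dimensional representations. This holds for $(\Delta_E+i\gamma\mathcal R)(1+\Delta_E)^{-1}$. It also holds for Toeplitz operators $\Pi a\Pi+1-\Pi$, where $\Pi$ is an invariant generalized Szeg\H{o} projector \cite{EM}. Then $\pi_\pm(\sigma(P))=1+k_\pm$ with $k_\pm$ compact, and $P$ is transversally Rockland if and only if $1+k_\pm$ are invertible over $M_0$.

In that case the families $1+\chi(|\xi|)k_\pm$ define classes $u_\pm\in K_G(M_0\times\R_\pm)$. Together they differ from $\sigma(P)\chi(\bL_0)$ by an element of $A(Y_E)$, so $[\sigma(P)]$ is the image of $u_++u_-$. Proposition \ref{thom} gives
\[
v_P=u_++(-1)^nu_-\otimes\bigl({\textstyle\bigwedge^n}E^{0,1}\bigr)^*.
\]
For a Toeplitz operator, $u_-=0$ and $u_+$ is the class of $a|_{M_0}$ in $K^1_G(M_0)$. So \eqref{crformula} is a cohomological formula for its index, and hence for its asymptotic index in the sense of \cite{BLTW}.

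As an illustration, let the circle act on $S^3\subset\C^2$ with weights $(1,-1)$, and take $a=z_1z_2$. The set $M_0$ is the torus $|z_1|=|z_2|$, on which $a$ does not vanish. The Toeplitz operator is injective, and its cokernel is a completion of $\C[z_1,z_2]/(z_1z_2)$. Its index is $-\sum_{k\in\Z}e^{ik\vartheta}$, which is minus the Dirac distribution at the identity. Here the operator is not Fredholm and the action is not transverse to $E$.

\end{document}
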